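\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide,esint}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Tl}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
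\DeclareMathOperator{\Cu}{Curl}
\DeclareMathOperator{\di}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}

\title[$\Gamma$-expansion for nonlinear edge dislocations]{$\Gamma$-expansion of the nonlinear energy of edge dislocations in semi-discrete and discrete planar models without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear semi-discrete and discrete models for planar edge dislocations introduced by Alicandro, De Luca, Palombaro and Ponsiglione, in the energy regime $\ep^2|\log\ep|$. We remove the assumption that the dislocations are separated on a mesoscopic scale, and we bound the energy from below by the relaxed self-energy with an error of order $\ep^2$ only. We then compute the next term of the $\Gamma$-expansion. It is the sum of a renormalized linear elastic energy and of nonlinear core energies.
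\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper concerns two frame-indifferent models for edge dislocations in the plane, proposed by Alicandro, De Luca, Palombaro and Ponsiglione in \cite{ADPP}. We determine their energy up to an error $o(\ep^2)$, where $\ep$ is the lattice spacing, without assuming that the dislocations stay far from each other.

Let us recall the models. In the discrete one, a strain assigns a vector to each bond of a triangular lattice, and the energy penalizes changes of length and of area. A dislocation is a triangle around which the strain has nonzero circulation. In the semi-discrete one, the strain is a matrix field which is curl-free outside discs of radius $\ep$, and the energy is the integral of a density $W$ minimized on $\SO$. In both cases the circulation around a dislocation is $\ep$ times a rotated lattice vector. The rotation is tied to the mean of the strain within distance $\ep^\gamma$ of the dislocation, where $0<\gamma<1$.

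It is proved in \cite[Theorems 1.1, 1.7 and 2.3]{ADPP} that the energy divided by $\ep^2|\log\ep|$ $\Gamma$-converges to a relaxed self-energy $\sum_k\ffi(b^k)$ plus the linearized energy of a curl-free field. This result has two limitations. The dislocations are required to be at distance at least $4\ep^\gamma$ from each other, which excludes short dipoles and split cores. Moreover, the limit sees neither the positions of the dislocations nor the nonlinearity of the model.

We address both points. In the discrete model we put no restriction on the positions of the dislocations. In the semi-discrete model we only ask that the discs of radius $2\ep$ around them be disjoint. The condition on the mean is imposed up to a tolerance $\tau_\ep$, a relaxation already considered in \cite[Remark 1.5]{ADPP}. We need $\tau_\ep|\log\ep|\to0$, and this threshold is optimal in order (Remark \ref{rem:tol}).

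We first show that the $\Gamma$-limit of \cite{ADPP} persists in this larger class, with the sharp estimate
\[
\frac{\text{energy}}{\ep^2}\ \ge\ |\log\ep|\sum_k\ffi(b^k)+c\,(\text{number of dislocations})-C
\]
(Theorems \ref{thm:comp} and \ref{thm:first}). Our main results, Theorems \ref{thm:second} and \ref{thm:discr}, give the expansion
\[
\frac{\text{energy}}{\ep^2}=|\log\ep|\sum_k\ffi(b^k)+\W+\sum_k\Theta(b^k)+o(1)
\]
in the sense of $\Gamma$-convergence, with the corresponding compactness. Here $\W$ is the renormalized linear elastic energy of the limit strain. The core energy $\Theta(b)$ is the infimum of the renormalized nonlinear energy in the whole plane, among all configurations with total Burgers vector $b$. At this order, only Burgers vectors that cannot lower their self-energy by splitting are allowed. The semi-discrete result covers every planar Bravais lattice and every elasticity tensor, including the degenerate cases in which splitting leaves the self-energy unchanged. We also obtain the expansion of the original functionals of \cite{ADPP} (Theorems \ref{thm:sep} and \ref{thm:discr}).

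We now compare with earlier work. Nonlinear dislocation energies were linearized at leading order, for fixed or well separated dislocations, in \cite{SZ,MSZ,Gi2,KM}; scaling bounds without separation are in \cite{LL}. For linear energies, the separation used in \cite{GLP} was removed by De Luca, Garroni and Ponsiglione \cite{DGP} and by Ginster \cite{Gi1}; see \cite{ADLPP} for a discrete model. These results are also of leading order. They adapt the ball construction of \cite{Je,Sa}, which does not directly give a bounded remainder, because Korn's constant degenerates on thin annuli. The renormalized energy of fixed edge dislocations in linear elasticity is due to Cermelli and Leoni \cite{CL}; see also \cite{CDM}. The form of our expansion is modelled on the theory of Ginzburg--Landau vortices \cite{BBH,AP} and on its versions for lattice models with scalar displacement \cite{ADGP,BCGO}. The problem defining $\Theta$ is close in spirit to \cite{EOS}. We are not aware of an earlier expansion of this kind for a frame-indifferent energy.

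The key step is Proposition \ref{prop:key}. There may be $N\sim|\log\ep|$ dislocations, and each of them can spoil a few dyadic scales. Discarding these scales, in the spirit of \cite{DGP}, loses $CN\ep^2$, which is more than the energy of the cores. We therefore start the estimate at the scale $\ep\exp(\eta N+L)$, with $\eta$ small and $L$ large. This loses only $O(\eta N+L)\ep^2$. Above that scale we test the energy with truncated Airy stresses, which hardly see the neutral clusters. Each charged cluster spoils boundedly many scales, and this loss is paid for by the energy that the cluster stores below the starting scale.

Three restrictions remain. The expansion in the semi-discrete model requires polynomial growth of $W$; no such assumption is needed in the discrete model. For the original semi-discrete functional we exclude the degenerate cases mentioned above. Finally, at leading order the strains converge in $L^p_\loc$ for $p<2$, rather than in $L^2$.

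\vskip10pt
{\bf Notation:} We write $B_r(x)$ for open discs and $A_{r,R}(x):=B_R(x)\setminus\overline B_r(x)$, omitting $x$ when $x=0$. We set $x^\perp:=(-x_2,x_1)$, $x\wedge y:=x^\perp\cdot y$ and $\K(x):=x^\perp/(2\pi|x|^2)$, so that $\Cu(\xi\otimes\K)=\xi\delta_0$. The operator $\Cu$ acts on rows. The positive constants $c,C$ may change from line to line. Subsequences are not relabelled.

\section{The semi-discrete model}\label{sec:semi}

\subsection{Description of the problem}
Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain, and let $\Ss$ be the lattice generated by two linearly independent vectors. The density $W\in C^0(\R^{2\times2};[0,+\infty))$ satisfies the following conditions.
\begin{itemize}
\item[(W1)] $W(\Id)=0$, and $W(RF)=W(F)$ for all $R\in\SO$.
\item[(W2)] $W(F)\ge c\di^2(F,\SO)$.
\item[(W3)] $W$ is $C^2$ near $\SO$ and, with $\C:=D^2W(\Id)$,
\[
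\int_0^1\frac{\omega(t)}{t}\ud t<+\infty,\qquad\text{where }\ \omega(t):=\sup_{0<|A|\le t}\frac{|W(\Id+A)-\frac12\C A:A|}{|A|^2}.
\]
\end{itemize}
The integral condition is the only addition to the hypotheses of \cite{ADPP}. It holds if $W$ is $C^{2,\alpha}$ near $\SO$; see Remark \ref{rem:dini} for its role. The tensor $\C$ vanishes on skew matrices and is positive definite on symmetric ones, where its inverse is denoted by $\C^{-1}$. In Theorems \ref{thm:second} and \ref{thm:sep} only, we also assume:
\begin{itemize}
\item[(W4)] For some $q\ge2$, $W(F)\ge c|F|^q-C$ and $|W(F)-W(F')|\le C(1+|F|+|F'|)^{q-1}|F-F'|$.
\end{itemize}

A \emph{configuration} at scale $\ep$ is a pair $(\mu,\beta)$ of the following kind. The measure $\mu$ is a finite sum
\begin{equation}\label{mu}
\mu=\ep\sum_n\xi^n\delta_{x^n},\qquad \xi^n=Q^nb^n,\quad Q^n\in\SO,\quad b^n\in\Ss\setminus\{0\},
\end{equation}
and the discs $B_{2\ep}(x^n)$ are pairwise disjoint and contained in $\Omega$. The field $\beta\in L^2(\Omega;\R^{2\times2})$ vanishes in the \emph{cores} $B_\ep(x^n)$, is curl-free in $\Omega_\ep(\mu):=\Omega\setminus\bigcup_n\overline B_\ep(x^n)$, and has circulation $\ep\xi^n$ on $\partial B_\ep(x^n)$.

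Fix $\gamma\in(0,1)$ and numbers $\tau_\ep$ with
\begin{equation}\label{tau}
\ep^{1-\gamma}\ll\tau_\ep\ll|\log\ep|^{-1}.
\end{equation}
A configuration is \emph{admissible} if the factors in \eqref{mu} can be chosen so that
\begin{equation}\label{mean}
\Big|\fint_{A_{\ep,\ep^\gamma}(x^n)}\beta\ud x-Q^n\Big|\le\tau_\ep\qquad\text{whenever }\di(x^n,\partial\Omega)\ge2\ep^\gamma.
\end{equation}
We always use such a choice. We set
\[
F_\ep(\beta;A):=\int_{A\cap\Omega_\ep(\mu)}W(\beta)\ud x,\qquad
\F_\ep(\mu,\beta):=\begin{cases}F_\ep(\beta;\Omega)&\text{if $(\mu,\beta)$ is admissible,}\\+\infty&\text{otherwise.}\end{cases}
\]
Note that $\F_\ep(R\mu,R\beta)=\F_\ep(\mu,\beta)$ for $R\in\SO$. The functional $\F^\gamma_\ep$ of \cite{ADPP} is the restriction of $\F_\ep$ to the configurations for which the discs $B_{2\ep^\gamma}(x^n)$ are disjoint and contained in $\Omega$, and the left-hand side of \eqref{mean} vanishes.

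We recall the self-energy (see \cite{BBS,GLP} and \cite[Section 1.3]{ADPP}). For $\zeta\in\R^2$, let $\beta_\zeta$ be the strain of a dislocation in the linearly elastic plane. It depends linearly on $\zeta$. It is odd, $(-1)$-homogeneous and smooth outside the origin, and it solves $\Cu\beta_\zeta=\zeta\delta_0$, $\mathrm{Div}\,\C\beta_\zeta=0$ in the sense of distributions in $\R^2$. We set
\[
\psi(\zeta):=\frac12\int_{\partial B_1}\C\beta_\zeta:\beta_\zeta\ud\mathcal H^1,\qquad
\ffi(b):=\min\Big\{\sum_i\psi(b_i):\ b_i\in\Ss,\ \sum_ib_i=b\Big\}\quad(b\in\Ss).
\]
The quadratic form $\psi$ is positive definite, and $\ffi(b)\ge c|b|$. We call $b\in\Ss\setminus\{0\}$ \emph{stable} if $\ffi(b)=\psi(b)$. It is \emph{strictly stable} if every decomposition of $b$ into two or more nonzero lattice vectors has $\sum_i\psi(b_i)>\psi(b)$.

\subsection{Preliminary results}
We use the rigidity estimate of M\"uller, Scardia and Zeppieri \cite{MSZ}; see also \cite{CG}. If $E\subset\R^2$ is a bounded connected Lipschitz set, then for every $\beta\in L^2(E;\R^{2\times2})$ there is $R\in\SO$ with
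\begin{equation}\label{rig}
\|\beta-R\|_{L^2(E)}\le C_E\big(\|\di(\beta,\SO)\|_{L^2(E)}+|\Cu\beta|(E)\big).
\end{equation}
The general case follows from the simply connected one by a finite covering. The constant is invariant under dilations. For gradient fields the estimate is that of \cite{FJM}, and it then holds in $L^p$ for all $1<p<\infty$ \cite{CS}. In both estimates $R$ can be replaced by a rotation nearest to the mean of $\beta$ on a fixed disc in $E$. If $\beta$ is curl-free in $A_{r,2r}$ with circulation $\xi$, then \eqref{rig} and Jensen's inequality on circles give
\begin{equation}\label{ann}
|\xi|^2\le C\int_{A_{r,2r}}\di^2(\beta,\SO)\ud x.
\end{equation}

For $F\in\R^{2\times2}$ let $Q(F)$ be a nearest rotation, chosen measurably, and put $e(F):=Q(F)^{\mathrm T}F-\Id$. Then $e(F)$ is symmetric, $|e(F)|=\di(F,\SO)$ and $W(F)=W(\Id+e(F))$. Moreover,
\begin{equation}\label{geom}
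|e(F)-\sym(F-\Id)|\le C\min\{|F-\Id|,|F-\Id|^2\}.
\end{equation}
Indeed, $F-\Id=(Q-\Id)+e+(Q-\Id)e$, where $\sym(Q-\Id)=-\frac12(Q-\Id)^{\mathrm T}(Q-\Id)$ and $|Q-\Id|\le2|F-\Id|$.

Fix $\delta_0>0$ such that $W$ is $C^2$ on the closed $2\delta_0$-neighborhood of $\SO$. The \emph{singular set} of a configuration is
\[
\Sigma:=\bigcup_nB_{2\ep}(x^n)\cup\{x\in\Omega:\di(\beta(x),\SO)>\delta_0\}.
\]

\begin{lemma}\label{lem:fill}
There are $\kappa>0$ and $C_*\ge1$ with the following property. For every configuration of finite energy there is $\hat\beta\in L^2(\Omega;\R^{2\times2})$, equal to $\beta$ outside the cores, such that, setting
\[
e:=e(\hat\beta),\qquad h:=W(\hat\beta)\chi_{\Omega\setminus\Sigma}+\kappa|e|^2\chi_\Sigma,\qquad N:=C_*\big(1+\ep^{-2}F_\ep(\beta;\Sigma)\big),
\]
we have:
\begin{itemize}
\item[(a)] $\Cu\hat\beta=\ep\sum_n\xi^n\varrho^n$, where $\varrho^n$ is a probability density supported in $\overline B_\ep(x^n)$;
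\item[(b)] $h\ge\kappa|e|^2$, and $\int_Ah\ud x+\frac12F_\ep(\beta;A\cap\Sigma)\le F_\ep(\beta;A)$ for every Borel set $A$ that contains all the discs $B_{2\ep}(x^n)$ it meets;
\item[(c)] $\#\supp\mu+\sum_n|b^n|+\ep^{-2}\int_\Sigma(1+|\beta|^2+|\hat\beta|^2)\ud x\le N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a_n^2:=F_\ep(\beta;B_{2\ep}(x^n))$. By \eqref{ann}, $c\ep\le\ep|b^n|\le Ca_n$. By \eqref{rig}, in $A_{\ep,2\ep}(x^n)$ we can write $\beta=R+\nabla u+\ep\xi^n\otimes\K(\cdot-x^n)$ with $R\in\SO$ and $\|\nabla u\|_{L^2}\le Ca_n$. Extend $u$ to $B_{2\ep}(x^n)$ with the same bound. Define $\hat\beta$ in the core by the same formula, with $\K(x)$ replaced by $x^\perp/(2\pi\ep^2)$. Then (a) holds and $\int_{B_{2\ep}(x^n)}|\hat\beta-R|^2\le Ca_n^2$. On the rest of $\Sigma$ we have $1+|\beta|^2\le CW(\beta)$. Hence (b) and (c) hold for $\kappa$ small and $C_*$ large.
\end{proof}

The linearization rests on a pointwise inequality. For every symmetric matrix $S$ and every $w\in[0,\kappa/2]$,
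\begin{equation}\label{point}
h-w|e|^2\ge S:e-\tfrac12\C^{-1}S:S-C\big(\omega(C|S|)+w+\chi_\Sigma\big)|S|^2.
\end{equation}
Indeed, if $|e|\ge2|S|/\kappa$, the left-hand side is at least $\frac\kappa2|e|^2\ge S:e$. Let $|e|<2|S|/\kappa$. On $\Sigma$ it suffices to use $h\ge0$. Outside $\Sigma$ we use $h\ge\frac12\C e:e-\omega(|e|)|e|^2$ and $\frac12\C e:e\ge S:e-\frac12\C^{-1}S:S$.

We next construct the test stresses. The field $\C\beta_\zeta$ is symmetric and divergence-free in $\R^2$. So it equals $\operatorname{cof}\nabla^2a_\zeta$ for an Airy function $a_\zeta$, which is smooth outside the origin and can be taken linear in $\zeta$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. On $\R^2\setminus\{0\}$ set
\begin{equation}\label{sigmat}
\sigma^1_\zeta:=\operatorname{cof}\nabla^2(\chi a_\zeta),\qquad\sigma^t_\zeta(x):=t^{-1}\sigma^1_\zeta(x/t)\quad(t>0).
\end{equation}
The field $\sigma^t_\zeta$ is symmetric and divergence-free. It equals $\C\beta_\zeta$ in $B_t$, vanishes outside $B_{2t}$, and satisfies $|\sigma^t_\zeta(x)|\le C|\zeta|/|x|$.

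\begin{lemma}\label{lem:cal}
Let $R\ge4r>0$ and $\sigma:=\sigma_\zeta^{R/2}-\sigma_\zeta^r$, which vanishes outside $A_{r,R}$. There is $f\in C_c^\infty(B_R;\R^2)$, constant on $B_r$, such that $\int\sigma:G\ud x=\langle\Cu G,f\rangle$ for all $G\in L^1(B_R;\R^{2\times2})$, and
\begin{gather*}
|\nabla f|=|\sigma|\le\frac{C|\zeta|}{|x|},\qquad\|f\|_\infty\le C|\zeta|\log\frac Rr,\\
\zeta\cdot f(0)\ge2\psi(\zeta)\log\frac Rr-C|\zeta|^2,\qquad\frac12\int\C^{-1}\sigma:\sigma\ud x\le\psi(\zeta)\log\frac Rr+C|\zeta|^2.
\end{gather*}
\end{lemma}
\begin{proof}
The field $\sigma$ is smooth, divergence-free and compactly supported. Hence its rows have the form $(\partial_2f_i,-\partial_1f_i)$ with $f$ compactly supported. This gives the identity and the first line of estimates. Taking $G=\beta_\zeta$ we find $\zeta\cdot f(0)=\int\sigma:\beta_\zeta\ud x$. The second line follows, because $\sigma=\C\beta_\zeta$ in $A_{2r,R/2}$.
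\end{proof}

We say that $j\in\mathbb Z$ is \emph{occupied} by a finite set $P\subset\R^2$ if the distance between two points of $P$ lies in $[2^j,2^{j+1})$.

\begin{lemma}\label{lem:count}
A set of $n$ points occupies at most $3n$ integers.
\end{lemma}
\begin{proof}
Let $n_j$ be the largest cardinality of a subset whose mutual distances are at least $2^j$. It is nonincreasing in $j$ and lies in $[1,n]$. Suppose that $2^j\le|x-y|<2^{j+1}$ with $x,y\in P$. A subset realizing $n_{j+2}$ has at most one point at distance less than $2^{j-1}$ from $\{x,y\}$. Removing this point and adding $x$ and $y$ shows that $n_{j-1}\ge n_{j+2}+1$. Now sum over the occupied $j$.
\end{proof}

The last lemma controls the drift of the local rotation across scales.

\begin{lemma}\label{lem:weight}
If $0<\rho\le\ell$, $\beta\in L^2(B_\ell;\R^{2\times2})$ and $|\Cu\beta|(B_\ell)\le N$, then
\[
\int_{B_\ell}\frac{|\beta-\Id|^2}{\rho+|x|}\ud x\le C\Big(\int_{B_\ell}\frac{\di^2(\beta,\SO)}{\rho+|x|}\ud x+\frac{N^2}\rho+\frac1\ell\int_{B_\ell}|\beta-\Id|^2\ud x\Big).
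\]
\end{lemma}
\begin{proof}
Let $t_j:=2^{-j}\ell$ for $0\le j\le J$, where $t_J\in[\rho,2\rho)$. Put $a_j:=\|\di(\beta,\SO)\|_{L^2(B_{t_j})}+N$ and $g_j:=\|\beta-\Id\|_{L^2(B_{t_j})}$. The rotations $R_j$ given by \eqref{rig} on $B_{t_j}$ satisfy $|R_{j+1}-R_j|\le Ca_j/t_j$ and $|R_0-\Id|\le C(a_0+g_0)/\ell$. Therefore
\[
t_j^{-1/2}g_j\le C2^{-j/2}\ell^{-1/2}g_0+C\sum_{i\le j}2^{-(j-i)/2}t_i^{-1/2}a_i.
\]
Young's convolution inequality gives $\sum_jg_j^2/t_j\le Cg_0^2/\ell+C\sum_ja_j^2/t_j$. This is the claim, since $\sum_jt_j^{-1}\chi_{B_{t_j}}$ is comparable to $(\rho+|x|)^{-1}$ on $B_\ell$.
\end{proof}

\subsection{A lower bound with bounded remainder}
In this subsection the constants depend only on $W$ and $\Ss$, unless stated otherwise. We write $\xi_p,b_p,\varrho_p$ for the data of the dislocation at $p$. The \emph{charge} of a set of dislocations is the sum of their vectors $b_p$.

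\begin{proposition}\label{prop:key}
There are $\tau_0,C_0>0$ and, for all $\eta\in(0,1]$ and $M\ge1$, a constant $C_{\eta,M}$ such that the following holds. Consider a configuration of finite energy, a set $P\subset\supp\mu$ of charge $b$, and $\ell\ge1$. Assume that $U:=\bigcup_{p\in P}B_{\ep\ell}(p)$ is contained in $\Omega$ and meets no core centered outside $P$. Assume also that
\[
|\xi_p-b_p|\le\tau|b_p|\quad(p\in P),\qquad\tau N\le\tau_0,\qquad N^2\|\hat\beta-\Id\|^2_{L^2(U)}\le\ep^2\ell.
\]
Then
\begin{equation}\label{key}
\frac1{\ep^2}\int_Uh\ud x\ge\min\{\ffi(b),M\}\big[(1-C_0\tau N)\log\ell-\eta N\big]-C_{\eta,M}.
\end{equation}
\end{proposition}
\begin{proof}
By scaling we take $\ep=1$. We may assume $b\ne0$, and we will take $\tau_0\le1/(2C_0)$. Set
\[
G:=\hat\beta-\Id,\qquad\rho:=\exp(\eta N+L),
\]
where $L$ is large, depending on $\eta$ and $M$. In particular, $N^4\rho^{-1/2}$ is as small as we wish, uniformly in $N$. If $\ell\le\rho$, then \eqref{key} holds with $C_{\eta,M}=ML$. So let $\ell>\rho$.

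Two points of $P$ belong to the same \emph{group} if they are joined by a chain in $P$ with steps at most $\rho^{1/2}$. Groups have diameter at most $N\rho^{1/2}\le\rho/2$. Choose a representative in each group. Let $Y$ be the set of representatives of the groups with nonzero charge, and assign to each $y\in Y$ the charge of its group. Put $m:=\#Y\le N$ and $V:=\bigcup_{y\in Y}B_\rho(y)$.

\emph{Step 1: scales below $\rho$.} We claim that
\begin{equation}\label{small}
\int_V|e|^2\ud x\ge cL\,(m-36/\eta).
\end{equation}
At most $36N/\log\rho\le36/\eta$ groups have more than $\frac1{36}\log\rho$ points. Let $g$ be any other group with nonzero charge. There are at least $\frac12\log\rho$ integers $j\ge2$ with $2^{j+3}\le\rho^{1/2}$. By Lemma \ref{lem:count}, for at least $\frac14\log\rho$ of them no distance in $g$ lies in $[2^j,2^{j+3})$.

For such a $j$, the relation $|p-p'|<2^j$ is an equivalence relation on $g$, and one of its classes has nonzero charge. Let $p$ belong to that class. In $A_{2^{j+1},2^{j+2}}(p)\subset V$ the field $\hat\beta$ is curl-free. Its circulation differs from a nonzero lattice vector by at most $\tau_0$. If $\tau_0$ is small, \eqref{ann} shows that the integral of $|e|^2$ on this annulus is at least $c$.

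Annuli of different groups are disjoint. On the annulus with index $j$ we have $2^j<\di(x,P)<2^{j+2}$, so each point lies in at most two annuli. Summing gives \eqref{small}.

\emph{Step 2: the annuli above $\rho$.} Remove from $[\rho,\ell)$ the intervals $[2^j,2^{j+1})$ with $j$ occupied by $Y$. By Lemma \ref{lem:count}, at most $3m+1$ intervals $[r,r')$ remain, and
\begin{equation}\label{length}
\sum\log\frac{r'}r\ge\log\frac\ell\rho-3m\log2.
\end{equation}
Consider such an interval with $r'\ge16r$. The relation $|y-y'|<r$ is an equivalence relation on $Y$, and different classes are at distance at least $r'$. For each class with charge $\zeta\ne0$, choose a point $z$ in it and set $A:=A_{2r,r'/2}(z)\subset U$. On $A$ we have
\begin{equation}\label{dist}
r<\tfrac12|x-z|\le\di(x,Y)\le|x-z|<\tfrac12r'.
\end{equation}
Hence all these annuli, for all intervals, are pairwise disjoint and disjoint from $V$.

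By Lemma \ref{lem:weight}, there is a universal constant $C_1$ such that, for any constant $C_2$,
\begin{equation}\label{absorb}
C_2N\sum_{y\in Y}\int_{B_\ell(y)}\frac{|G|^2}{\rho+|x-y|}\ud x\le\int_Uw|e|^2\ud x+2C_1C_2,\qquad w(x):=\sum_{y\in Y}\frac{C_1C_2N}{\rho+|x-y|}.
\end{equation}
Here we used $N^4\le\rho$ and $N^2\|G\|_{L^2(U)}^2\le\ell$. The constant $C_2$ is fixed in Step 3 and does not depend on $L$. For $L$ large we have $w\le C_1C_2N^2/\rho\le\kappa/2$.

\emph{Step 3: the estimate on one annulus.} Let $\sigma$ and $f$ be given by Lemma \ref{lem:cal} for $\zeta$ and $A$, translated to $z$. Then
\[
\int_A\sigma:G\ud x=\sum_{p\in P}\xi_p\cdot\int f\varrho_p\ud x.
\]
Replacing each $\xi_p$ by $b_p$ changes this sum by at most $C\tau N|\zeta|\log(r'/r)$. Replacing next $\int f\varrho_p$ by the value of $f$ at the representative of the group of $p$ changes it by at most $CN^2\rho^{-1/2}|\zeta|\le C|\zeta|$. After these replacements the neutral groups contribute nothing. Moreover, $f=f(z)$ on the class of $z$, and $f=0$ on the rest of $Y$. So the sum becomes $\zeta\cdot f(z)$. Since $|\zeta|+|\zeta|^2\le C\psi(\zeta)$ on $\Ss$, Lemma \ref{lem:cal} gives
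\[
\int_A\Big(\sigma:G-\frac12\C^{-1}\sigma:\sigma\Big)\ud x\ge\psi(\zeta)\Big[(1-C_0\tau N)\log\frac{r'}r-C\Big].
\]

We now integrate \eqref{point} on $A$ with $S=\sigma$. Recall that $|\sigma|\le C|\zeta|/|x-z|$ and $|\zeta|\le N$. By \eqref{geom},
\[
\sigma:e\ge\sigma:G-\frac{C_2N|G|^2}{\rho+|x-z|}\qquad\text{on }A,
\]
which fixes $C_2$. By \eqref{dist}, $w\le CN^2/|x-z|$ on $A$. Using also $|\Sigma|\le N$ and (W3), we obtain
\[
\int_A\big(\omega(C|\sigma|)+w+\chi_\Sigma\big)|\sigma|^2\ud x\le C|\zeta|^2\Big(\int_0^{CN/\rho}\frac{\omega(t)}t\ud t+\frac{N^2}\rho+\frac N{\rho^2}\Big)\le C\psi(\zeta).
\]
Since $h-w|e|^2\ge0$, we conclude that
\begin{equation}\label{oneann}
\int_A(h-w|e|^2)\ud x\ge\psi(\zeta)\Big[(1-C_0\tau N)\log\frac{r'}r-C\Big]_+-C_2N\int_A\frac{|G|^2}{\rho+|x-z|}\ud x.
\end{equation}
We take $C\ge\log16$, so that the positive part vanishes for the intervals with $r'<16r$.

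\emph{Step 4: summation.} For each interval the charges $\zeta$ of the classes add up to $b$. Hence $\sum\psi(\zeta)\ge\ffi(b)$. We sum \eqref{oneann} over all annuli, and use \eqref{length}, \eqref{absorb} and $h-w|e|^2\ge\frac\kappa2|e|^2$ on $V$. With \eqref{small}, this gives
\[
\int_Uh\ud x\ge\min\{\ffi(b),M\}\big[(1-C_0\tau N)\log\ell-\eta N-L-C(m+1)\big]+cL(m-36/\eta)-C.
\]
The constants $c,C$ do not depend on $L$. Choosing $L\ge CM/c$ removes the terms in $m$ and proves \eqref{key}.
\end{proof}

\subsection{Compactness}
Let $X(\Omega)$ be the set of finite sums $\nu=\sum_kb^k\delta_{x^k}$, with distinct $x^k\in\Omega$ and $b^k\in\Ss\setminus\{0\}$. We set
\[
\Phi(\nu):=\sum_k\ffi(b^k),\qquad\Omega_s:=\Omega\setminus\bigcup_k\overline B_s(x^k).
\]
Measures converge \emph{locally flat} if, for each compact $K\subset\Omega$, their integrals converge uniformly over the $1$-Lipschitz test functions supported in $K$.

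\begin{definition}\label{def:conv}
Let $\nu\in X(\Omega)$ and $R_\ep,R\in\SO$. Suppose that $R_\ep\to R$ and that $\mu_\ep/\ep\to R\nu$ locally flat. For $v\in H^1(\Omega;\R^2)$, we write $(\mu_\ep;\beta_\ep;R_\ep)\to(\nu;v;R)$ if in addition
\[
\frac{R_\ep^{\mathrm T}\beta_\ep-\Id}{\ep\sqrt{|\log\ep|}}\weakly\nabla v\qquad\text{in }L^p_\loc(\Omega)\text{ for all }p\in[1,2).
\]
We write $(\mu_\ep;\beta_\ep;R_\ep)\Rightarrow(\nu;G;R)$ if, instead,
\[
\frac{R_\ep^{\mathrm T}\beta_\ep-\Id}{\ep}\weakly G\qquad\text{in }L^2_\loc(\Omega\setminus\supp\nu).
\]
\end{definition}
The limit measure and the far field of \cite{ADPP} are $R\nu$ and $R\nabla v$.

\begin{theorem}\label{thm:comp}
Assume that, for some $\Lambda>0$,
\begin{equation}\label{bound}
\F_\ep(\mu_\ep,\beta_\ep)\le\Lambda\ep^2|\log\ep|.
\end{equation}
Then, up to a subsequence, $(\mu_\ep;\beta_\ep;R_\ep)\to(\nu;v;R)$ for some $R_\ep,R\in\SO$, $\nu\in X(\Omega)$ and $v\in H^1(\Omega;\R^2)$.
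\end{theorem}

We begin with a normalization that is used in all the lower bounds. Under \eqref{bound}, the quantities of Lemma \ref{lem:fill} satisfy $N_\ep\le C|\log\ep|$. Let $R_\ep$ be any rotations such that $\|\beta_\ep-R_\ep\|_{L^1(D)}\le C\ep|\log\ep|$ on some disc $D\subset\subset\Omega$. Both convergences in Definition \ref{def:conv} imply this bound. By \eqref{rig}, it also holds if $R_\ep$ is nearest to the mean of $\hat\beta_\ep$ on $D$.

Multiplying $\mu_\ep$ and $\beta_\ep$ by $R_\ep^{\mathrm T}$, we may assume that $R_\ep=\Id$. We call such a sequence \emph{normalized}, and set
\[
G_\ep:=\frac{\hat\beta_\ep-\Id}\ep,\qquad\nu_\ep:=\sum_nb^n_\ep\delta_{x^n_\ep}.
\]
Let $K\subset\Omega$ be compact. By \eqref{rig}, Lemma \ref{lem:fill}(c) and \eqref{mean},
\begin{equation}\label{apriori}
\|G_\ep\|_{L^2(K)}\le C_K|\log\ep|,\qquad|\xi^n_\ep-b^n_\ep|\le\tau'_\ep|b^n_\ep|\quad\text{for }x^n_\ep\in K,
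\end{equation}
where $\tau'_\ep:=\tau_\ep+C_K\ep^{1-\gamma}|\log\ep|=o(1/|\log\ep|)$. In particular $\tau'_\ep N_\ep\to0$, and $\mu_\ep/\ep-\nu_\ep\to0$ in mass on $K$.

The field $(\beta_\ep-\hat\beta_\ep)/\ep$ is supported in $\Sigma_\ep$, whose measure tends to zero, and its squared $L^2$ norm is at most $2N_\ep$. Thus $\beta_\ep$ and $\hat\beta_\ep$ are interchangeable in the first convergence of Definition \ref{def:conv}. They are interchangeable in the second one when $N_\ep$ is bounded.

Finally, let $t_\ep=1$ or $t_\ep=\sqrt{|\log\ep|}$, and let $V\subset\Omega$ be open. If $G_\ep/t_\ep\weakly G$ in $L^p_\loc(V)$ for some $p\in(1,2]$, then
\begin{equation}\label{lsc}
\liminf_{\ep\to0}\frac1{\ep^2t_\ep^2}\int_Vh_\ep\ud x\ge\frac12\int_V\C G:G\ud x.
\end{equation}
To see this, use \eqref{point} with $w=0$ and $S=\ep t_\ep S_0$, where $S_0\in C_c^\infty(V)$ is symmetric. By \eqref{geom}, $|e-\ep\sym G_\ep|\le C|\ep G_\ep|^p$. So the lower limit is at least $\int(S_0:G-\frac12\C^{-1}S_0:S_0)\ud x$, and we take the supremum over $S_0$.

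\begin{proof}[Proof of Theorem \ref{thm:comp}]
Take $R_\ep$ nearest to the mean of $\hat\beta_\ep$ on a fixed disc $D$. Extract a subsequence with $R_\ep\to R$, and normalize. Fix a compact set $K\subset\Omega$. Join the dislocations into clusters by chains with steps at most $3\sqrt\ep$, and consider the clusters $g$ that meet $K$. They have diameter at most $3N_\ep\sqrt\ep$. Let $b_g$ be the charge of $g$, and let $y_g\in g$.

By \eqref{apriori}, Proposition \ref{prop:key} applies to each cluster with $\ell=\ep^{-1/2}$, and the sets $U$ are disjoint. Take $M=4\Lambda+1$, and $\eta$ so small that $\eta N_\ep\le|\log\ep|/8$. For small $\ep$, each cluster carries at least the energy $\frac14\min\{\ffi(b_g),M\}\ep^2|\log\ep|$. Hence
\[
\sum_g\ffi(b_g)\le4\Lambda.
\]
Tested with $1$-Lipschitz functions supported in $K$, the measures $\mu_\ep/\ep$ and $\sum_gb_g\delta_{y_g}$ differ by at most $C(\tau'_\ep N_\ep+N_\ep^2\sqrt\ep)\to0$. The bound $4\Lambda$ does not depend on $K$. A diagonal argument therefore gives $\nu\in X(\Omega)$ with $\mu_\ep/\ep\to\nu$ locally flat.

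Let $\Omega'\subset\subset\Omega$ be a simply connected Lipschitz domain containing $D$, and let $K$ contain a neighborhood of $\overline{\Omega'}$. Set $Z_\ep:=\sum_n\xi^n_\ep\otimes(\K*\varrho^n_\ep)$, where the sum runs over the above clusters. For $1<p<2$, scaling gives $\|\K(\cdot-x)-\K(\cdot-y)\|_{L^p(\R^2)}=C|x-y|^{2/p-1}$. Therefore
\[
\|Z_\ep\|_{L^p(\Omega)}\le C\Big(\sum_g|b_g|+\tau'_\ep N_\ep+N_\ep(N_\ep\sqrt\ep)^{2/p-1}\Big)\le C.
\]
The field $\hat\beta_\ep-\ep Z_\ep$ is a gradient in $\Omega'$. By rigidity in $L^p$, $\|G_\ep\|_{L^p(\Omega')}\le C\sqrt{|\log\ep|}$. So a subsequence of $G_\ep/\sqrt{|\log\ep|}$ converges weakly in $L^p_\loc(\Omega)$ for all $p<2$. Since $\Cu G_\ep\to\nu$ in distributions, the limit is curl-free, and hence equal to some $\nabla v$. By \eqref{lsc}, $\sym\nabla v\in L^2(\Omega)$. Korn's inequality gives $v\in H^1(\Omega;\R^2)$.
\end{proof}

\subsection{$\Gamma$-convergence}
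The result at leading order is the following.

\begin{theorem}\label{thm:first}
Let $\nu\in X(\Omega)$, $v\in H^1(\Omega;\R^2)$ and $R\in\SO$.
\begin{itemize}
\item[(i)] (Sharp lower bound) There are $c>0$ and $C_\nu$ such that, if \eqref{bound} holds and $(\mu_\ep;\beta_\ep;R_\ep)\to(\nu;v;R)$, then for small $\ep$
\[
\frac{\F_\ep(\mu_\ep,\beta_\ep)}{\ep^2}\ge\Phi(\nu)|\log\ep|+c\,\frac{|\mu_\ep|(\Omega)}\ep-C_\nu.
\]
\item[(ii)] ($\Gamma$-liminf inequality) If $(\mu_\ep;\beta_\ep;R_\ep)\to(\nu;v;R)$, then
\[
\liminf_{\ep\to0}\frac{\F_\ep(\mu_\ep,\beta_\ep)}{\ep^2|\log\ep|}\ge\Phi(\nu)+\frac12\int_\Omega\C\nabla v:\nabla v\ud x.
\]
\item[(iii)] ($\Gamma$-limsup inequality) There is a sequence $(\mu_\ep;\beta_\ep;R_\ep)\to(\nu;v;R)$ along which the left-hand side in {\rm(ii)} is a limit and equality holds.
\end{itemize}
\end{theorem}

To state the expansion we need two more quantities. For $\nu\in X(\Omega)$ put $G_\nu:=\sum_k\beta_{b^k}(\cdot-x^k)$.

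\begin{lemma}\label{lem:ren}
Let $G=G_\nu+\nabla v$ with $v\in H^1_\loc(\Omega\setminus\supp\nu;\R^2)$. The \emph{renormalized energy}
\[
\W(\nu,G):=\lim_{s\to0}\Big(\frac12\int_{\Omega_s}\C G:G\ud x-|\log s|\sum_k\psi(b^k)\Big)
\]
exists in $\R\cup\{+\infty\}$. It is finite if and only if $v\in H^1(\Omega;\R^2)$, and it is continuous with respect to $v\in H^1(\Omega;\R^2)$.
\end{lemma}
\begin{proof}
For $v=0$ the limit is finite, since the products of two different terms of $G_\nu$ are integrable. Fix a small $t>0$. With the fields \eqref{sigmat}, set $S:=\C G_\nu-\sum_k\sigma^t_{b^k}(\cdot-x^k)$, which is bounded and symmetric.

For small $s$, the field $(\sigma^t_{b^k}-\sigma^s_{b^k})(\cdot-x^k)$ is divergence-free, vanishes on $B_s(x^k)$, and has compact support in $\Omega\setminus\supp\nu$. So it is orthogonal to $\nabla v$. Hence $\int_{\Omega_s}\sigma^t_{b^k}(\cdot-x^k):\nabla v\ud x$ is bounded in modulus by $C\|\sym\nabla v\|_{L^2(A_{s,2s}(x^k))}$. The expression in brackets is therefore $+\infty$ if $\sym\nabla v\notin L^2(\Omega_s)$, and otherwise it equals
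\[
\W(\nu,G_\nu)+o(1)+\int_{\Omega_s}\Big(S:\nabla v+\frac12\C\nabla v:\nabla v\Big)\ud x+O\Big(\sum_k\|\sym\nabla v\|_{L^2(A_{s,2s}(x^k))}\Big).
\]
If $\sym\nabla v\notin L^2(\Omega)$, this tends to $+\infty$. In the other case $v\in H^1(\Omega;\R^2)$, by Korn's inequality on finitely many Lipschitz domains covering $\Omega\setminus\supp\nu$, and because points are removable for $H^1$. Then the last term tends to zero, and the claim follows.
\end{proof}

For $b\in\Ss\setminus\{0\}$, let $\A(b)$ be the class of the strains of the following configurations in the whole plane, at scale $\ep=1$. They have finitely many dislocations, all with $Q^n=\Id$. Their strain is locally square integrable, has locally finite energy, and equals $\Id+\beta_b$ outside a bounded set. No condition on means is imposed. This class is not empty. By (W3), for $1\le r<L$,
\begin{equation}\label{tail}
\Big|\int_{A_{r,L}}W(\Id+\beta_b)\ud x-\psi(b)\log\frac Lr\Big|\le C_b\int_0^{C_b/r}\frac{\omega(t)}t\ud t.
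\end{equation}
We can thus define, for $\beta\in\A(b)$ and for stable $b$ respectively,
\[
I(\beta):=\lim_{L\to\infty}\big(F_1(\beta;B_L)-\psi(b)\log L\big),\qquad\Theta(b):=\inf_{\beta\in\A(b)}I(\beta).
\]

The \emph{core energy} $\Theta(b)$ is finite. Indeed, for $\beta\in\A(b)$ the set $\Sigma$ is bounded and $\|\hat\beta-\Id\|^2_{L^2(B_{2\ell})}=O(\log\ell)$. So for large $\ell$, Proposition \ref{prop:key} applies to the set of all its dislocations, with $\tau=0$. If $\eta$ is small, the term $\eta N$ is absorbed by $\frac12F_1(\beta;\Sigma)$ in Lemma \ref{lem:fill}(b). Hence $F_1(\beta;B_{2\ell})\ge\ffi(b)\log\ell-C$, with $C$ independent of $\beta$.

Finally, we set
\[
\G(\nu,G):=\begin{cases}\W(\nu,G)+\sum_k\Theta(b^k)&\text{if all $b^k$ are stable and }G=G_\nu+\nabla v,\ v\in H^1(\Omega;\R^2),\\+\infty&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:second}
Assume {\rm(W1)--(W4)}.
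\begin{itemize}
\item[(i)] (Compactness) Let $\F_\ep(\mu_\ep,\beta_\ep)\le\ep^2(M|\log\ep|+C)$, and let $\nu,R$ be given by Theorem \ref{thm:comp}. Then $\Phi(\nu)\le M$. If $\Phi(\nu)=M$, then $|\mu_\ep|(\Omega)\le C\ep$. In that case, for a further subsequence and suitable rotations $R_\ep$, we have $(\mu_\ep;\beta_\ep;R_\ep)\Rightarrow(\nu;G;R)$ with $\G(\nu,G)<+\infty$.
\item[(ii)] ($\Gamma$-liminf inequality) If $(\mu_\ep;\beta_\ep;R_\ep)\Rightarrow(\nu;G;R)$, then
\[
\liminf_{\ep\to0}\Big(\frac{\F_\ep(\mu_\ep,\beta_\ep)}{\ep^2}-\Phi(\nu)|\log\ep|\Big)\ge\G(\nu,G).
\]
\item[(iii)] ($\Gamma$-limsup inequality) If $\G(\nu,G)<+\infty$ and $R\in\SO$, there is a sequence $(\mu_\ep;\beta_\ep;R_\ep)\Rightarrow(\nu;G;R)$ along which the left-hand side in {\rm(ii)} is a limit and equality holds.
\end{itemize}
\end{theorem}

Both lower bounds come from the next estimate.

\begin{lemma}\label{lem:loc}
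Consider a normalized sequence satisfying \eqref{bound}, with $\mu_\ep/\ep\to\nu\in X(\Omega)$ locally flat. For every small $s>0$, and for all $\ep$ small enough depending on $s$ and on the sequence,
\begin{equation}\label{loc}
\frac{\F_\ep(\mu_\ep,\beta_\ep)}{\ep^2}\ge\Phi(\nu)\log\frac s\ep+\frac{N_\ep}{4C_*}+\frac1{\ep^2}\int_{\Omega_s}h_\ep\ud x-C_\nu.
\end{equation}
The constant $C_\nu$ depends neither on $s$ nor on the sequence.
\end{lemma}
\begin{proof}
Let $s<1$ be such that the discs $\overline B_s(x^k)$ are disjoint and contained in $\Omega$. We test $\nu_\ep-\nu$ with the functions $x\mapsto\int_{s/2}^sg(t)\chi_{\{|x-x^k|<t\}}\ud t$, where $|g|\le1$. This gives
\[
\int_{s/2}^s|\nu_\ep(B_t(x^k))-b^k|\ud t\to0.
\]
The integrand is the modulus of a lattice vector. So it vanishes outside a set of radii whose measure tends to zero. The radii $t$ for which $\partial B_t(x^k)$ is closer than $s/(32N_\ep)$ to some dislocation have measure at most $s/16$. We can thus choose $t\in(s/2,s)$ outside both sets.

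By \eqref{apriori}, Proposition \ref{prop:key} applies to the dislocations in $B_t(x^k)$, with $\ell=s/(32N_\ep\ep)$. For small $\ep$ we have $\log(32N_\ep)+C_0\tau'_\ep N_\ep|\log\ep|\le\eta N_\ep+C_\eta$. Hence
\[
\frac1{\ep^2}\int_{B_s(x^k)}h_\ep\ud x\ge\ffi(b^k)\Big(\log\frac s\ep-2\eta N_\ep\Big)-C_{\eta,\nu}.
\]
Sum over $k$ and use Lemma \ref{lem:fill}(b), noting that $\frac12\ep^{-2}F_\ep(\beta_\ep;\Sigma_\ep)=N_\ep/(2C_*)-\frac12$. Choosing $\eta$ with $8C_*\Phi(\nu)\eta\le1$ gives \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}{\rm(i)} and {\rm(ii)}]
We normalize the sequence. Statement (i) is \eqref{loc} for a fixed $s$, since $|\mu_\ep|(\Omega)\le\ep N_\ep$. For (ii) we may assume \eqref{bound}. Divide \eqref{loc} by $|\log\ep|$, apply \eqref{lsc} on $\Omega_s$, and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}{\rm(i)} and {\rm(ii)}]
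The inequality $\Phi(\nu)\le M$ follows from Theorem \ref{thm:first}. In (ii) we pass to a subsequence attaining the lower limit, which we may assume to be less than $+\infty$. So in both parts we have $\F_\ep(\mu_\ep,\beta_\ep)\le\ep^2(\Phi(\nu)|\log\ep|+C)$. In (i) we take $R_\ep$ nearest to the mean of $\hat\beta_\ep$ on a disc compactly contained in $\Omega\setminus\supp\nu$. By \eqref{rig}, these rotations still converge to $R$. We normalize the sequence.

\emph{Step 1: compactness.} By \eqref{loc}, $N_\ep\le C$ and
\begin{equation}\label{outer}
\limsup_{\ep\to0}\frac1{\ep^2}\int_{\Omega_s}h_\ep\ud x\le\Phi(\nu)|\log s|+C
\end{equation}
for all small $s$, with $C$ independent of $s$. In case (i), \eqref{rig} now shows that $G_\ep$ is bounded in $L^2_\loc(\Omega\setminus\supp\nu)$. So in both cases we may assume that $G_\ep\weakly G$ there.

Since $\Cu G_\ep\to\nu$, the field $G$ is curl-free in $\Omega\setminus\supp\nu$, with circulation $b^k$ around $x^k$. Thus $G=G_\nu+\nabla v$ with $v\in H^1_\loc(\Omega\setminus\supp\nu;\R^2)$. By \eqref{lsc} and \eqref{outer},
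\[
\frac12\int_{\Omega_s}\C G:G\ud x-|\log s|\sum_k\psi(b^k)\le C-|\log s|\sum_k\big(\psi(b^k)-\ffi(b^k)\big).
\]
Letting $s\to0$, Lemma \ref{lem:ren} shows that all the $b^k$ are stable and that $v\in H^1(\Omega;\R^2)$. This proves (i).

\emph{Step 2: bounds on an annulus.} Up to a subsequence, the number of dislocations and the vectors $b^n_\ep=b^n$ are constant, and the points $x^n_\ep$ converge. Let $s$ be so small that the discs $\overline B_{2s}(x^k)\subset\Omega$ are disjoint and contain no limit point other than their centers. Fix $k$, write $b=b^k$, and assume $x^k=0$. Put $A:=A_{s/2,s}$. Let $P_\ep$ be the set of dislocations that converge to $0$; its charge is $b$.

By \eqref{lsc} and Lemma \ref{lem:ren}, $\liminf\ep^{-2}\int_{\Omega_s}h_\ep\ge\Phi(\nu)|\log s|-C$. Subtract this from \eqref{outer}, written for $s/2$, and recall that $F_\ep(\beta_\ep;\Sigma_\ep)\le C\ep^2$. We obtain $\limsup\ep^{-2}F_\ep(\beta_\ep;A)\le C$. The mean of $G_\ep$ on $A$ tends to that of $G$, which is $O(1/s)$. Hence \eqref{rig} on $A$ gives
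\begin{equation}\label{unif}
\limsup_{\ep\to0}\int_A\big(|G_\ep|^2+\ep^{q-2}|G_\ep|^q\big)\ud x\le C,
\end{equation}
with $C$ independent of $s$. For the second term we used that $\ep G_\ep$ is bounded outside $\Sigma_\ep$, and that $\int_{\Sigma_\ep}|\beta_\ep|^q\le C\ep^2$ by (W4).

\emph{Step 3: correction of the Burgers vectors.} Outside the cores, set
\[
Z_\ep:=\sum_{x^n_\ep\in P_\ep}(\xi^n_\ep-b^n)\otimes\K(\cdot-x^n_\ep),\qquad\beta'_\ep:=\beta_\ep-\ep Z_\ep.
\]
In $B_s$ the circulations of $\beta'_\ep$ are exactly $\ep b^n$. By \eqref{apriori}, $|\ep Z_\ep|\le C\tau'_\ep$ and $\|Z_\ep\|_{L^2}\le C\tau'_\ep\sqrt{|\log\ep|}$.

Outside $\Sigma_\ep$ we have $|W(\beta'_\ep)-W(\beta_\ep)|\le C(|e|+\ep|Z_\ep|)\ep|Z_\ep|$, and the integral of the right-hand side is at most $C\ep^2\tau'_\ep|\log\ep|$. On $\Sigma_\ep$, (W4) bounds the integral of the same difference by $C\tau'_\ep\ep^2$. Thus
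\begin{equation}\label{corr}
F_\ep(\beta'_\ep;B_t)=F_\ep(\beta_\ep;B_t)+o(\ep^2)\qquad\text{for }t\le s.
\end{equation}

\emph{Step 4: gluing.} In $A$ we can write $\beta'_\ep=\Id+\ep(\beta_b+\nabla u_\ep)$, where $u_\ep$ has zero mean. Then $\nabla u_\ep\weakly G-\beta_b$ in $L^2(A)$. The field $G-\beta_b$ is square integrable near $0$, so $\theta(s):=\|G-\beta_b\|_{L^2(A)}\to0$ as $s\to0$. By the theorems of Rellich and Poincar\'e, $\limsup\|u_\ep\|_{L^2(A)}\le Cs\,\theta(s)$. Moreover, $u_\ep$ is bounded in $L^q(A)$.

We use De Giorgi's slicing. Fix $J\ge3$, and let $s$ be so small that $J\theta(s)\le1$. Divide $A$ into $J$ concentric annuli of equal width. By \eqref{unif}, along a subsequence one of them, $A_{t,t'}\subset\subset A$, satisfies
\[
\int_{A_{t,t'}}\big(|\beta_b|^2+|\nabla u_\ep|^2+\ep^{q-2}|\nabla u_\ep|^q\big)\ud x\le\frac CJ.
\]
Let $\chi\in C_c^\infty(B_{t'};[0,1])$ equal $1$ near $\overline B_t$, with $|\nabla\chi|\le CJ/s$. Define $\beta''_\ep:=\beta'_\ep$ in $B_t$, and $\beta''_\ep:=\Id+\ep(\beta_b+\nabla(\chi u_\ep))$ in $\R^2\setminus B_t$. Since $W(F)\le C(|F-\Id|^2+|F-\Id|^q)$, we have
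\begin{equation}\label{layer}
\limsup_{\ep\to0}\frac1{\ep^2}\int_{A_{t,t'}}W(\beta''_\ep)\ud x\le\frac CJ+CJ^2\theta(s)^2.
\end{equation}
The field $y\mapsto\beta''_\ep(\ep y)$ belongs to $\A(b)$. By \eqref{tail}, its energy $I$ equals $\ep^{-2}F_\ep(\beta''_\ep;B_{t'})-\psi(b)\log(t'/\ep)+o(1)$. So \eqref{corr}, \eqref{layer} and $t<t'$ give
\[
\frac{F_\ep(\beta_\ep;B_t)}{\ep^2}\ge\psi(b)\log\frac t\ep+\Theta(b)-\frac CJ-CJ^2\theta(s)^2-o(1).
\]

\emph{Step 5: conclusion.} We do this for each $k$, obtaining radii $t_k\in(s/2,s)$. On the rest of $\Omega$ we use Lemma \ref{lem:fill}(b) and \eqref{lsc}. The lower limit in (ii) is then at least
\[
\sum_k\Theta(b^k)+\Big[\frac12\int_{\Omega\setminus\bigcup_k\overline B_{t_k}(x^k)}\C G:G\ud x-\sum_k\psi(b^k)|\log t_k|\Big]-\frac CJ-CJ^2\sum_k\theta_k(s)^2.
\]
We have $\frac12\int_{A_{t_k,s}(x^k)}\C G:G=\psi(b^k)\log(s/t_k)+O(\theta_k(s))$. Hence the bracket tends to $\W(\nu,G)$ as $s\to0$. Letting $s\to0$ and then $J\to\infty$ proves (ii).
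\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:first}{\rm(iii)} and \ref{thm:second}{\rm(iii)}]
By frame indifference we take $R_\ep=R=\Id$. Let $\nu$ have stable weights. Near $x^k$, the field $G_\nu-\beta_{b^k}(\cdot-x^k)$ is the gradient of a smooth function. Cutting these functions off, we obtain a field $G^0$ which differs from $G_\nu$ by a smooth gradient and equals $\beta_{b^k}(\cdot-x^k)$ near each $x^k$.

Let $v\in C^\infty(\R^2;\R^2)$ be constant near each $x^k$; such functions are dense in $H^1(\Omega;\R^2)$. Let $t_\ep=1$ or $t_\ep=\sqrt{|\log\ep|}$, and set $G^\ep:=G^0+t_\ep\nabla v$. Fix $s$ so small that $G^\ep=\beta_{b^k}(\cdot-x^k)$ in $B_{2s}(x^k)$. Given $\beta^k\in\A(b^k)$, define
\begin{equation}\label{rec}
\beta_\ep(x):=\beta^k\Big(\frac{x-x^k}\ep\Big)\quad\text{in }B_s(x^k),\qquad\beta_\ep:=\Id+\ep G^\ep\quad\text{in }\Omega_s.
\end{equation}
For small $\ep$ the two definitions agree near $\partial B_s(x^k)$. We obtain a configuration $(\mu_\ep,\beta_\ep)$ with $Q^n=\Id$ and $\mu_\ep/\ep\to\nu$. The left-hand side of \eqref{mean} is at most $C\ep^{-2\gamma}\|\beta_\ep-\Id\|_{L^1(B_{2\ep^\gamma}(x^k))}\le C\ep^{1-\gamma}$. So the configuration is admissible, by \eqref{tau}. The definition of $I$ and a Taylor expansion in $\Omega_s$ give
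\begin{equation}\label{recen}
\frac{\F_\ep(\mu_\ep,\beta_\ep)}{\ep^2}=\sum_k\Big(\psi(b^k)\log\frac s\ep+I(\beta^k)\Big)+\frac12\int_{\Omega_s}\C G^\ep:G^\ep\ud x+o(t_\ep^2).
\end{equation}

If $t_\ep=1$, the right-hand side equals $\Phi(\nu)|\log\ep|+\W(\nu,G^0+\nabla v)+\sum_kI(\beta^k)+o(1)$. Moreover, $(\beta_\ep-\Id)/\ep\to G^0+\nabla v$ strongly in $L^2_\loc(\Omega\setminus\supp\nu)$. Theorem \ref{thm:second}(iii) follows by a diagonal argument, letting $I(\beta^k)\to\Theta(b^k)$ and using the continuity in Lemma \ref{lem:ren}.

If $t_\ep=\sqrt{|\log\ep|}$, then \eqref{recen} divided by $|\log\ep|$ tends to $\Phi(\nu)+\frac12\int_\Omega\C\nabla v:\nabla v$. Moreover, $(\beta_\ep-\Id)/(\ep t_\ep)\to\nabla v$ strongly in $L^p(\Omega)$ for $p<2$. The terms of an optimal decomposition in the definition of $\ffi$ are stable. Placing them at nearby points, we approximate any $\nu\in X(\Omega)$ by measures with stable weights and the same value of $\Phi$. A diagonal argument proves Theorem \ref{thm:first}(iii).
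\end{proof}

We now turn to the functional $\F_\ep^\gamma$ of \cite{ADPP}. Let $\Theta_1(b)$ be the infimum of $I$ over the elements of $\A(b)$ with exactly one dislocation.

\begin{theorem}\label{thm:sep}
Assume {\rm(W1)--(W4)}, and that every stable vector is strictly stable. Then Theorem \ref{thm:second} holds for $\F^\gamma_\ep$, with $\Theta$ replaced by $\Theta_1$.
\end{theorem}
\begin{proof}
Part (i) holds because $\F_\ep^\gamma\ge\F_\ep$. For (ii) it suffices to show that the set $P_\ep$ in Step 2 of the proof of Theorem \ref{thm:second} is a single point. Indeed, the competitor built in Step 4 then has one dislocation.

Consider the application of Proposition \ref{prop:key} to $P_\ep$ in the proof of Lemma \ref{lem:loc}. Since $N_\ep$ is bounded, so is $\rho$. The rescaled distances between dislocations are at least $4\ep^{\gamma-1}$, so the groups are single points. The first interval in \eqref{length} is $[\rho,r')$ with $r'\ge\ep^{\gamma-1}$, and its classes are single points too. For this interval we keep $\sum\psi(\zeta)=\sum_{P_\ep}\psi(b^n)$ in \eqref{oneann}, instead of bounding it by $\ffi(b)$. This adds
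\[
\Big(\sum_{P_\ep}\psi(b^n)-\ffi(b)\Big)(1-\gamma-o(1))|\log\ep|
\]
to the right-hand side of \eqref{loc}. Hence $\sum_{P_\ep}\psi(b^n)=\ffi(b)$, and strict stability gives the claim.

For (iii), use \eqref{rec} with $t_\ep=1$ and with fields $\beta^k$ having one dislocation. Let $y_\ep=x^k+O(\ep)$ be its position. Since $\beta_{b^k}$ is odd,
\begin{equation}\label{odd}
\int_{A_{\ep,\ep^\gamma}(y_\ep)}(\beta_\ep-\Id)\ud x=O(\ep^2).
\end{equation}
Let $\chi_\ep$ be supported in $A_{\ep^\gamma/2,2\ep^\gamma}(y_\ep)$ and equal to $1$ on $A_{3\ep^\gamma/4,3\ep^\gamma/2}(y_\ep)$, with $|\nabla\chi_\ep|\le C\ep^{-\gamma}$. Add to $\beta_\ep$ the gradient of $\chi_\ep(x)H_\ep(x-y_\ep)$, where $H_\ep$ is a constant matrix. By the divergence theorem, the integral \eqref{odd} changes by $\pi\ep^{2\gamma}H_\ep$. We can therefore make it vanish with $|H_\ep|\le C\ep^{2-2\gamma}$. The energy changes by at most $C\ep^{2\gamma}(\ep^{1-\gamma}+|H_\ep|)|H_\ep|=o(\ep^2)$.
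\end{proof}

\begin{remark}\label{rem:tol}
If $\tau_\ep|\log\ep|\to+\infty$, the self-energy disappears from the $\Gamma$-limit. To see this, put $\lambda:=|\log\ep|$ and choose integers $m=m_\ep\to\infty$ with $m/\lambda\to0$ and $m\tau_\ep\to\infty$. Given $b\in\Ss\setminus\{0\}$, write $b=\alpha_1b_1^\perp+\alpha_2b_2^\perp$, where $b_1,b_2$ generate $\Ss$. Let $Q_i^\pm$ be the rotations by the small angles $\pm\vartheta_i$, where $2\sin\vartheta_i=\alpha_i/m$. Two dislocations at distance $4\ep$, with vectors $Q_i^+b_i$ and $-Q_i^-b_i$, have total Burgers vector $\alpha_ib_i^\perp/m$.

Place $m$ such pairs of each type at points $z_j$ on a segment starting at $x^0\in\Omega$, with spacing $\lambda^{-2}$. Outside the cores set $\beta_\ep:=\Id+\ep Z$, where $Z:=\sum_n\xi^n\otimes\K(\cdot-x^n)$. The contribution of the $j$-th pair to $Z$ is bounded by
\[
\frac{C\ep}{|x-z_j|^2}+\frac C{m|x-z_j|}.
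\]
Its squared $L^2$ norm is at most $C(1+\lambda/m^2)$ in $B_{\lambda^{-2}/2}(z_j)$, and at most $Cm^{-2}\log\lambda$ outside this disc. Hence $\|Z\|_{L^2}^2\le C(m+\lambda/m+\log\lambda)=o(\lambda)$, while $\ep Z$ is bounded. The left-hand side of \eqref{mean} is at most $C(1/m+\ep^{1-\gamma}\sqrt\lambda)\le\tau_\ep$. Thus $(\mu_\ep;\beta_\ep;\Id)\to(b\delta_{x^0};0;\Id)$ and $\F_\ep(\mu_\ep,\beta_\ep)=o(\ep^2|\log\ep|)$.
\end{remark}

\begin{remark}\label{rem:dini}
The integral condition in (W3) cannot be dropped from Theorem \ref{thm:first}(i) or Theorem \ref{thm:second}. Let $W(F)=\frac12\C e:e\,\big(1-1/|\log|e||\big)$ near $\SO$, where $e=e(F)$. This density is $C^2$ there. For a stable $b$, the strain $\Id+\ep\beta_b$ has energy at most $\ep^2(\psi(b)|\log\ep|-c\log|\log\ep|+C)$.

On the other hand, Theorem \ref{thm:comp} and Theorem \ref{thm:first}(ii), (iii) hold for every $W$ that satisfies (W1), (W2) and is $C^2$ near $\SO$. Indeed, given $\delta\in(0,1)$, choose $\delta_0$ so that $W(\Id+e)\ge\frac{1-\delta}2\C e:e$ for symmetric $|e|\le\delta_0$. Then \eqref{point} holds with $(1-\delta)\C$ in place of $\C$ and with $\omega=0$. The lower bound follows with the factor $1-\delta$. The upper bound at leading order uses only that $\omega(t)\to0$.
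\end{remark}

\section{The purely discrete model}

\subsection{Description of the problem}
Here $\Ss=\Tl$ is the triangular lattice generated by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$. Let $\T_\ep(\Omega)$ be the set of the closed elementary triangles of $\ep\Tl$ contained in $\Omega$, and let $\Omega_{\T_\ep}$ be their union. A \emph{discrete strain} assigns a vector $\beta(i,j)=-\beta(j,i)\in\R^2$ to each oriented edge of these triangles. For a triangle $T$ with barycenter $x_T$ and counterclockwise vertices $i,j,k$, put
\[
a_1=a_4:=\frac{\beta(i,j)}\ep,\quad a_2:=\frac{\beta(j,k)}\ep,\quad a_3:=\frac{\beta(k,i)}\ep,\qquad\mathrm d\beta(T):=\ep(a_1+a_2+a_3).
\]
The dislocation measure is $\mu[\beta]:=\sum_T\mathrm d\beta(T)\delta_{x_T}$.

Let $V_1,V_2\in C(\R;[0,+\infty))$ vanish only at $1$ and be $C^2$ near $1$, with $V_1''(1),V_2''(1)>0$. Assume that $V_1(t)\ge ct^2-C$ for $t\ge0$. These are the hypotheses of \cite{ADPP}. We add that $V_1''$ and $V_2''$ are Dini continuous at $1$. We write the energy in the cell form of \cite[Remark 2.1]{ADPP}:
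\[
\tilde E_\ep(\beta;T):=\ep^2\sum_{l=1}^3\Big(\frac12V_1(|a_l|)+V_2\Big(\frac2{\sqrt3}\,a_l\wedge a_{l+1}\Big)\Big),\qquad E_\ep(\beta;A):=\sum_T\frac{|A\cap T|}{|T|}\tilde E_\ep(\beta;T).
\]
The total energy $E_\ep(\beta)$ is $E_\ep(\beta;\Omega)$ plus the terms $\frac{\ep^2}2V_1(|\beta(i,j)|/\ep)$ for the edges on $\partial\Omega_{\T_\ep}$.

On each triangle, let $\hat\beta$ be the Whitney interpolant of $\beta$. This is the unique field of the form $F+\xi\otimes(x-x_T)^\perp$ whose integral along each edge $(i,j)$ is $\beta(i,j)$. Its tangential component is constant on each edge. Hence
\begin{equation}\label{whit}
\Cu\hat\beta=\sum_T\mathrm d\beta(T)\frac{\chi_T}{|T|}\qquad\text{in the interior of }\Omega_{\T_\ep}.
\end{equation}
If $\mathrm d\beta(T)=0$, then $\hat\beta$ is constant on $T$ and $\tilde E_\ep(\beta;T)=|T|W(\hat\beta)$, where
\[
W(F):=\frac4{\sqrt3}\Big(\frac12\sum_{l=1}^3V_1(|Fu_l|)+3V_2(\det F)\Big)
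\]
and $\pm u_1,\pm u_2,\pm u_3$ are the unit vectors of $\Tl$. By \cite[Remark 2.1]{ADPP}, $W$ satisfies (W1) and (W2), it is $C^2$ near $\SO$, and $\C$ is isotropic. The Dini condition gives (W3).

A discrete configuration is a pair $(\mu[\beta],\beta)$ with $\mu[\beta]$ of the form \eqref{mu}. There is no restriction on the positions of the dislocations. Let $\tilde\beta$ equal $\hat\beta$ on $\Omega_{\T_\ep}\setminus\bigcup_n\overline B_\ep(x^n)$, and zero elsewhere. We set $\E_\ep(\mu,\beta):=E_\ep(\beta)$ if $(\mu,\beta)$ is a configuration and $\tilde\beta$ satisfies \eqref{mean}, and $\E_\ep(\mu,\beta):=+\infty$ otherwise. Definition \ref{def:conv} is applied to $\tilde\beta_\ep$. As before, the functional $\E_\ep^\gamma$ of \cite{ADPP} is the restriction to $4\ep^\gamma$-separated dislocations at distance at least $2\ep^\gamma$ from $\partial\Omega$, with exact means.

For a matrix field $H$, let $H^\sharp(i,j)$ be its line integral from $i$ to $j$. If $H$ is $C^1$ on $T$, the interpolant of $H^\sharp$ differs from $H$ on $T$ by at most $C\ep\|\nabla H\|_{L^\infty(T)}$.

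The class $\A(b)$ now consists of the discrete strains on the whole of $\Tl$ that have all circulations in $\Tl$ and equal $(\Id+\beta_b)^\sharp$ on all but finitely many edges. The interpolation error of $\beta_b$ is $O(|x|^{-2})$. So \eqref{tail} holds for the discrete energy when $r$ is large, with an additional error $C_b/r$. We define $I$, $\Theta$, $\Theta_1$ and $\G$ as before, with $E_1$ in place of $F_1$.

\begin{lemma}\label{lem:dfill}
Let $\Sigma$ be the union of the triangles that meet some $B_\ep(x^n)$, or on which $\di(\hat\beta,\SO)>\delta_0$. Then the conclusions of Lemma \ref{lem:fill} hold in $\Omega_{\T_\ep}$ for the Whitney interpolant, with $E_\ep$ in place of $F_\ep$ and $\tilde\beta$ in place of the field $\beta$.
\end{lemma}
\begin{proof}
Property (a) is \eqref{whit}. Suppose that $\tilde E_\ep(\beta;T)=0$. Then the $a_l$ are unit vectors, and the oriented angle from $a_l$ to $a_{l+1}$ is $\pi/3$ or $2\pi/3$. The three angles add up to a multiple of $2\pi$, so they all equal $2\pi/3$. Thus $\mathrm d\beta(T)=0$.

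On a dislocated triangle we have $|a_1+a_2+a_3|\ge1$. By compactness and the growth of $V_1$, it follows that $\tilde E_\ep(\beta;T)\ge c\ep^2(1+\sum_l|a_l|^2)$. This controls $\ep^2(1+|b^n|)$ and $\int_T(1+|\hat\beta|^2)$. On the other triangles the energy density is $W(\hat\beta)$, and each core meets boundedly many triangles. Properties (b) and (c) follow.
\end{proof}

\subsection{The main result for the discrete energy}

\begin{theorem}\label{thm:discr}
Theorems \ref{thm:comp}, \ref{thm:first} and \ref{thm:second} hold for $\E_\ep$, and Theorem \ref{thm:sep} holds for $\E_\ep^\gamma$. Neither {\rm(W4)} nor any assumption on the stable vectors is needed. The stable vectors are the six unit vectors of $\Tl$, and $\psi$, $\Theta$, $\Theta_1$ take constant values $\psi_0,\Theta_0,\Theta_{1,0}$ on them. Thus, for $\nu$ with $K$ unit weights, the $\Gamma$-expansions of $\ep^{-2}\E_\ep$ and of $\ep^{-2}\E_\ep^\gamma$ are, respectively,
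\[
K\psi_0|\log\ep|+\W(\nu,G)+K\Theta_0\qquad\text{and}\qquad K\psi_0|\log\ep|+\W(\nu,G)+K\Theta_{1,0}.
\]
\end{theorem}
\begin{proof}
By isotropy, $\psi(b)=\psi_0|b|^2$. Every $b\in\Tl$ has the form $z_1u+z_2u'$, where $u,u'$ are unit vectors of $\Tl$ forming the angle $\pi/3$ and $z_1,z_2\ge0$ are integers. If $|b|>1$, then $|b|^2=z_1^2+z_1z_2+z_2^2>z_1+z_2$, so $b$ is not stable. The unit vectors are clearly strictly stable. For a rotation $Q$ preserving $\Tl$, the map $\beta\mapsto Q^{\mathrm T}\beta(Q\cdot,Q\cdot)$ sends $\A(b)$ onto $\A(Q^{\mathrm T}b)$. It preserves $I$ and the number of dislocations. So $\Theta$ and $\Theta_1$ are constant on the unit vectors.

\emph{Compactness and lower bounds.} Proposition \ref{prop:key}, Theorem \ref{thm:comp}, Lemma \ref{lem:loc}, Theorem \ref{thm:first}(i), (ii), and the finiteness of $\Theta$ use the model only through Lemma \ref{lem:fill} and \eqref{mean}. They use rigidity only on compact subsets of $\Omega$, which lie in $\Omega_{\T_\ep}$ for small $\ep$. By Lemma \ref{lem:dfill}, their proofs apply unchanged, with $h$ extended by zero. The same is true for Steps 1, 2 and 5 of the proof of Theorem \ref{thm:second}, where we take $q=2$. We now adapt Steps 3 and 4.

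In Step 3 we set $\beta'_\ep:=\beta_\ep-\ep Z_\ep^\sharp$, whose circulations in $B_s$ are $\ep b^n$. The edges stay at distance at least $c\ep$ from the barycenters. So the interpolant of $Z_\ep^\sharp$ is bounded by $C\tau'_\ep/(\ep+\di(x,P_\ep))$, and the estimate outside $\Sigma_\ep$ is unchanged. Since $N_\ep\le C$, the set $\Sigma_\ep$ consists of boundedly many triangles, each with energy at most $C\ep^2$. On them the vectors $a_l$ are bounded and change by $O(\tau'_\ep)$. The uniform continuity of $V_1$ and $V_2$ on bounded sets gives \eqref{corr}.

In Step 4, let $x^k_\ep\in\ep\Tl$ be nearest to $x^k$, and put $\beta^*_\ep:=(\Id+\ep\beta_b(\cdot-x^k_\ep))^\sharp$. On the triangles meeting $A$, the strain $\beta'_\ep-\beta^*_\ep$ has zero circulation along every loop. So it equals $\ep(u_\ep(j)-u_\ep(i))$ for a piecewise affine function $u_\ep$, which we take with zero mean on $A$. Again $\nabla u_\ep\weakly G-\beta_b$ in $L^2(A)$.

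We define $\beta''_\ep$ as before, using $\beta_\ep^*$ and the nodal values of $\chi u_\ep$. On a triangle $T\subset A$, the gradient of the affine interpolant of $\chi u_\ep$ is bounded by $C(|\nabla u_\ep|+Js^{-1}\max_T|u_\ep|)$. Also $|T|\max_T|u_\ep|^2\le C\int_T|u_\ep|^2$. Since $J\theta(s)\le1$, \eqref{unif} gives $\int_T|\hat\beta''_\ep-\Id|^2\le C\ep^2$ for small $\ep$, with $C$ independent of $s$ and $J$. As $\hat\beta''_\ep$ is constant on $T$, it is bounded there by a constant independent of $s$ and $J$. On bounded sets $W(F)\le C|F-\Id|^2$, so \eqref{layer} follows. Translating by $x^k_\ep$ and rescaling, we get an element of $\A(b)$, and Step 4 ends as before.

\emph{Upper bounds.} Let $G^\ep$ and $s$ be as in \eqref{rec}. Let $\chi_k$ be cut-off functions with disjoint supports, with $\chi_k=1$ on $B_{2s}(x^k)$. Set
\[
\Psi_\ep(x):=x+\sum_k\chi_k(x)(x^k-x^k_\ep),\qquad\tilde G^\ep:=(G^\ep\circ\Psi_\ep)\nabla\Psi_\ep.
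\]
The pull-back $\tilde G^\ep$ is curl-free outside the points $x^k_\ep$. It equals $\beta_{b^k}(\cdot-x^k_\ep)$ in $B_{3s/2}(x^k)$, and it differs from $G^\ep$ by $O(\ep t_\ep)$ in $C^1(\overline{\Omega_s})$. Given $\beta^k\in\A(b^k)$, set
\[
\beta_\ep(i,j):=\ep\beta^k\Big(\frac{i-x^k_\ep}\ep,\frac{j-x^k_\ep}\ep\Big)
\]
on the edges contained in $B_s(x^k)$, and $\beta_\ep:=(\Id+\ep\tilde G^\ep)^\sharp$ on all other edges. The boundary edges contribute $O(\ep^3t_\ep^2)$ to the energy, and $|\Omega\setminus\Omega_{\T_\ep}|=O(\ep)$. By the interpolation estimate, \eqref{recen} holds. Admissibility and the convergences, which are local in $\Omega$, follow as before.

\emph{The functional $\E^\gamma_\ep$.} The lower bound in Theorem \ref{thm:sep} is unchanged. In the upper bound, the interpolation error replaces $O(\ep^2)$ in \eqref{odd} by $O(\ep^2|\log\ep|)$. We add the discrete gradient of $\chi_\ep(x)H_\ep(x-y_\ep)$. The interpolant of this function equals $H_\ep(x-y_\ep)$ near $\partial B_{\ep^\gamma}(y_\ep)$, so the integral again changes by exactly $\pi\ep^{2\gamma}H_\ep$. Now $|H_\ep|\le C\ep^{2-2\gamma}|\log\ep|$, and the energy changes by $O(\ep^{3-\gamma}|\log\ep|)=o(\ep^2)$.
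\end{proof}

\end{document}
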